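\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\un}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\wh}{\widehat}

\title{\bf First passage of a L\'evy process:\\
a renewal proof of the asymptotic expansion\\
for time, overshoot and undershoot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a L\'evy process with a Gaussian component, and let $T_x$, $K_x$, $L_x$ be the time, overshoot and undershoot of its first passage above $x$. Roynette, Vallois and Volpi expanded the joint Laplace transform of this triplet, as $x\to\infty$, along the complex roots of Lundberg's equation. We give a short, self-contained proof. Stopping at one exponential time yields a renewal equation on the whole line whose forcing term is bounded by $e^{-A|x|}$, with $A$ as large as we wish. A contour shift then gives the expansion and its uniform remainder. We also show that, beyond the range of the exponential moments of $X$, the undershoot produces terms that are missing from the original statement, and we supply them.
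\end{abstract}

\noindent\textbf{Keywords:} L\'evy process, first passage, overshoot, undershoot, renewal equation, asymptotic expansion.

\smallskip
\noindent\textbf{AMS Subject classification:} 60G51, 60K05, 60G40, 60E10.

\section{Introduction}

\noindent\textbf{1.1} Consider a L\'evy process $X$ with $X_0=0$ and $\E e^{-qX_t}=e^{t\varphi(q)}$, where
\begin{equation}\label{phi}
\varphi(q)=\frac{q^2}{2}+cq+\int_{\mathbb R}\bigl(e^{-qy}-1+qy\un_{\{|y|<1\}}\bigr)\,\nu(dy).
\end{equation}
For $x>0$ put $T_x=\inf\{t\ge0:X_t>x\}$ and, when $T_x$ is finite, $K_x=X_{T_x}-x$ and $L_x=x-X_{T_x-}$. For $\theta,\mu,\rho\ge0$ we study
\begin{equation}\label{F}
F(x)=F(\theta,\mu,\rho,x)=\E W_x,\qquad
W_x=e^{-\theta T_x-\mu K_x-\rho L_x}\un_{\{T_x<\infty\}}.
\end{equation}
When the three parameters vanish, $F$ is the ruin probability. Cram\'er's estimate $F(x)\sim Ce^{-\gamma x}$ was obtained by Doney \cite{D} for spectrally positive processes and by Bertoin and Doney \cite{BD} for jumps of both signs.

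\medskip
\noindent\textbf{1.2} The main result of Roynette, Vallois and Volpi \cite[Theorem 2.4]{RVV2} refines this estimate to an expansion of $F$, with one term for each zero of $\varphi-\theta$ in a strip and a remainder uniform in $(\theta,\mu,\rho)$. Their proof rests on a functional equation for the Laplace transform of $F$. That equation is derived in the companion paper \cite{RVV1}, first for finite $\nu$ by explicit Brownian computations, and then by approximation. It is then rearranged and estimated term by term to permit inversion. See also the journal article \cite{RVV3}; our references are to the preprint \cite{RVV2}.

Later work gives expansions for special classes of processes. Exact series follow from the Wiener--Hopf factorization for meromorphic processes \cite{KKP,KM} and for processes with bounded positive jumps \cite{KP}. Dombry and Rabehasaina \cite{DR} expand the compound Poisson ruin probability by Stone's method \cite{St}, with a Gaussian smoothing to make the inversion integral converge.

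\medskip
\noindent\textbf{1.3} Our proof runs as follows. Let $\tau$ be the first time at which either $X$ makes a jump of size at least $1$ or a fast independent clock rings. Apply the Markov property at $\tau$, \emph{ignoring the possibility that the level was crossed earlier}. This gives a convolution equation for $F$, up to an error $g$. We never compute $g$. Before $\tau$ the process is very unlikely to travel far, so $|g(x)|\le e^{-A|x|}$. Taking Laplace transforms gives
\[
\wh F=\wh g+\frac{\wh\Pi\,\wh g+\wh h}{\theta-\varphi},
\]
where $\wh\Pi$ and $\wh h$ are explicit. The function $g$ goes into the remainder. The fraction is integrable along vertical lines, and its residues are the terms of the expansion. The small jumps may have unbounded variation. No fluctuation identity, generator or approximation of $\nu$ is used.

Several ideas are borrowed. Defining a forcing term as the unknown function minus its one-step average, and only estimating it, is the idea of Goldie's implicit renewal theory \cite{G}. Conditioning on the first jump is classical and is used in \cite{RVV1} for finite $\nu$. The extra clock is the usual uniformization device. The final contour shift is as in \cite{St,RVV2,DR}. The simplification comes from the choice of $\tau$ and the resulting bound on $g$.

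\medskip
\noindent\textbf{1.4} The statement in \cite{RVV2} needs a correction. It is made for all $\rho\ge0$, but its proof is written for $\rho=0$. If $\rho>0$ and the strip contains poles of $\varphi$, these poles, shifted by $-\rho$, contribute further terms. Section~\ref{s2} proves the expansion with these terms included; they disappear when $\rho=0$ or when the strip contains no pole. Section~\ref{s3} shows that they cannot be omitted otherwise. We do not revisit the polynomial bound or the limit theorem of \cite{RVV2}.

\section{The expansion of $F$}\label{s2}

For a function or a measure $f$ on $\mathbb R$, write $\wh f(q)=\int_{\mathbb R}e^{-qx}f(dx)$, and use the same symbol for a meromorphic continuation. Let $\nu_1$ be the restriction of $\nu$ to $[1,\infty)$. Set $r_\nu=\sup\{s\ge 0:\int e^{sy}\nu_1(dy)<\infty\}$, and let $\{\Re q>-B_\nu\}$ be the largest such half-plane to which $\wh\nu_1$ extends meromorphically. Thus $B_\nu\ge r_\nu$. Our hypotheses are those of \cite{RVV2}.

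\begin{itemize}
\item[(H1)] $r_\nu>0$, and $\int_{-\infty}^{-1}e^{-sy}\nu(dy)<\infty$ for every $s>0$.
\item[(H2)] For each $B\in(0,B_\nu)$, we have $\wh\nu_1(q)=O(|q|)$ as $|\Im q|\to\infty$, uniformly in $\Re q\ge-B$. (For $\Re q\ge0$ this is automatic.)
\item[(H3)] There is $\kappa>0$ such that, for each $\theta\in[0,\kappa]$, some $\gamma_0=\gamma_0(\theta)\in[0,r_\nu)$ satisfies $\varphi(-\gamma_0)=\theta$. Here $\gamma_0>0$, except that $\gamma_0=0$ when $\theta=0$ and $\E X_1\ge0$.
\end{itemize}

Let $Z$ be the process $X$ with its jumps of size at least $1$ removed. Its exponent $\varphi_Z$ is given by \eqref{phi} with the integral restricted to $(-\infty,1)$, and is entire by (H1). Hence $\varphi=\varphi_Z+\wh\nu_1-\nu_1(\mathbb R)$ is meromorphic on $\{\Re q>-B_\nu\}$. Its poles are those of $\wh\nu_1$, and lie in $\{\Re q\le-r_\nu\}$. The letter $M$ denotes constants that do not depend on $\theta\in[0,\kappa]$, $\mu$, $\rho$, $q$ or $x$.

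\begin{prop}\label{zeros}
Let $0<B<B_\nu$. There is $R\ge1$ such that
\begin{equation}\label{lower}
|\theta-\varphi(q)|\ge |q|^2/4\qquad
\text{for }\theta\in[0,\kappa],\ -B\le\Re q\le1,\ |\Im q|\ge R.
\end{equation}
In particular, $\varphi-\theta$ has finitely many zeros and poles in $\{-B\le\Re q\le1\}$. Its only zero on the line $\Re q=-\gamma_0$ is $-\gamma_0$.
\end{prop}

\begin{proof}
In the strip, the part of the integral in \eqref{phi} over $y\le-1$ is bounded. The part over $y\ge1$ is $O(|q|)$ for large $|\Im q|$, by (H2). For $|y|<1$ the integrand has modulus at most $M|q|^2\min(y^2,|y|/|q|)$, so this part is $o(|q|^2)$ by dominated convergence. Thus $\varphi(q)=q^2/2+o(|q|^2)$, which gives \eqref{lower}. Finally, \eqref{phi} shows that $\Re\varphi(-\gamma_0+it)\le\theta-t^2/2$ for real $t$.
\end{proof}

\begin{thm}\label{main}
Assume {\rm(H1)--(H3)}. Let $B\in(0,B_\nu)$ be such that, for every $\theta\in[0,\kappa]$, we have $\gamma_0(\theta)<B$ and $\varphi-\theta$ has no zero on the line $\Re q=-B$. Let $-\gamma_1,\dots,-\gamma_p$ be the distinct zeros of $\varphi-\theta$ in $\{-B<\Re q<-\gamma_0\}$, with multiplicities $n_1,\dots,n_p$. Let $-\beta_1,\dots,-\beta_m$ be the poles of $\varphi$ in $\{\Re q>-B\}$.

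For all $\theta\in[0,\kappa]$ and $\mu,\rho\ge0$, there are a number $C_0>0$ and polynomials $C_i$, $D_j$, depending on $(\theta,\mu,\rho)$, such that
\begin{equation}\label{exp}
F(x)=C_0e^{-\gamma_0x}+\sum_{i=1}^pC_i(x)e^{-\gamma_ix}
+\sum_{j=1}^mD_j(x)e^{-(\beta_j+\rho)x}+O(e^{-Bx}),
\end{equation}
uniformly in $x>0$, $\theta\in[0,\kappa]$, $\mu\ge0$ and $\rho\ge0$. The degree of $C_i$ is at most $n_i-1$, and conjugate zeros carry conjugate polynomials. The sum over $j$ vanishes if $\rho=0$, and is empty if $B\le r_\nu$.
\end{thm}

\begin{rem}
The condition on $B$ is part of the ordering of the zeros assumed in \cite{RVV2}; we do not need $p$ to be independent of $\theta$. After grouping conjugate terms, \eqref{exp} without the sum over $j$ is the expansion stated there. The degree $n_i-1$ given there must be read as an upper bound: for example, $F\equiv1$ when $\theta=\mu=\rho=0$ and $\E X_1\ge0$.
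\end{rem}

\noindent\textbf{Proof of Theorem \ref{main}.} Set $F=0$ on $(-\infty,0]$ and $A=B+1$.

\paragraph{Step 1: A renewal equation on the whole line.}
Choose
\[
\lambda>\max\{\nu_1(\mathbb R),\varphi_Z(A),\varphi_Z(-A)\},
\qquad\text{and put}\qquad
\Pi=\nu_1+(\lambda-\nu_1(\mathbb R))\delta_0 .
\]
We realize $X$ as the sum of $Z$ and an independent compound Poisson process, whose jumps arrive at rate $\lambda$ and have law $\Pi/\lambda$. Jumps of size zero are counted as arrivals. Then
\begin{equation}\label{split}
\varphi=\varphi_Z+\wh\Pi-\lambda .
\end{equation}
Let $\tau$ and $Y$ be the time and size of the first arrival. The three objects $Z$, $\tau$, $Y$ are independent, and $Z_{\tau-}=Z_\tau$ a.s. Because of the Gaussian component, $Z_\tau$ has a density. Define
\[
h(y)=\un_{\{y>0\}}\,e^{-\rho y}\int_{(y,\infty)}e^{-\mu(z-y)}\,\Pi(dz),
\qquad H=\frac{\Pi*F+h}{\lambda}.
\]
Then $0\le H\le1$, and $H=0$ on $(-\infty,0]$. For $x\in\mathbb R$, put
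\begin{equation}\label{renewal}
G(x)=\E\bigl[e^{-\theta\tau}H(x-Z_\tau)\bigr],\qquad g=F-G.
\end{equation}
The function $G$ is continuous, being the convolution of a bounded function with an integrable one.

\begin{lem}\label{key}
For all $x\in\mathbb R$, we have $|g(x)|\le e^{-A|x|}$.
\end{lem}

\begin{proof}
By the choice of $\lambda$, the two processes $e^{\pm AZ_t}\un_{\{t<\tau\}}$ are nonnegative supermartingales starting at $1$. The maximal inequality gives
\begin{equation}\label{max}
\P\Bigl(\sup_{t<\tau}(\pm Z_t)>u\Bigr)\le e^{-Au},\qquad u\ge0.
\end{equation}
For $x\le0$, this yields $|g(x)|=G(x)\le\P(Z_\tau<x)\le e^{-A|x|}$.

Let $x>0$ and $\Omega_x=\{\sup_{t<\tau}Z_t\le x\}$. On $\Omega_x$, the process arrives at time $\tau$ without having crossed the level, at a distance $y=x-Z_\tau$ below it. Almost surely $y>0$ and $y\ne Y$. If $Y>y$, then $W_x=e^{-\theta\tau}e^{-\mu(Y-y)-\rho y}$. If $Y<y$, the process starts afresh at distance $y-Y$ from the level, and the conditional mean of $W_x$ is $e^{-\theta\tau}F(y-Y)$. Averaging over $Y$, we get
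\[
\E[W_x;\Omega_x]=\E\bigl[e^{-\theta\tau}H(x-Z_\tau);\Omega_x\bigr].
\]
Both $W_x$ and $e^{-\theta\tau}H(x-Z_\tau)$ take values in $[0,1]$. Hence $|g(x)|\le\P(\Omega_x^c)\le e^{-Ax}$, by \eqref{max}.
\end{proof}

\paragraph{Step 2: The Laplace transform of $G$.}
By Lemma~\ref{key}, $\wh g$ is holomorphic on $\{|\Re q|<A\}$. On $\{-B\le\Re q\le1\}$, the lemma and Plancherel's identity give
\begin{equation}\label{gbound}
|\wh g(q)|\le M,\qquad \int_{\mathbb R}|\wh g(q+it)|^2\,dt\le M.
\end{equation}
For $0<\Re q<A$ we have $\E e^{-\theta\tau-qZ_\tau}=\lambda/(\lambda+\theta-\varphi_Z(q))$. So \eqref{renewal} gives
\[
(\lambda+\theta-\varphi_Z)\,\wh G=\wh\Pi\,\wh F+\wh h=\wh\Pi\,\wh G+\wh\Pi\,\wh g+\wh h .
\]
In view of \eqref{split}, this says that
\begin{equation}\label{Ghat}
\wh G=\frac{\wh\Pi\,\wh g+\wh h}{\theta-\varphi}.
\end{equation}
Moreover, by Fubini's theorem,
\begin{equation}\label{hhat}
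\wh h(q)=\int\Pi(dz)\int_0^ze^{-(q+\rho)y-\mu(z-y)}\,dy
=\frac{\wh\Pi(\mu)-\wh\Pi(q+\rho)}{q+\rho-\mu}.
\end{equation}
These formulas continue $\wh G$ meromorphically to a neighbourhood of the strip $\{-B\le\Re q\le1\}$. The poles of $\wh h$ are those of $\wh\Pi(\cdot+\rho)$.

Fix $\varepsilon\in(0,r_\nu)$. If $\Re q+\rho\ge-\varepsilon$, the double integral in \eqref{hhat} has modulus at most $\int ze^{\varepsilon z}\,\Pi(dz)<\infty$. Otherwise $|q+\rho-\mu|\ge|q+\rho|\ge\varepsilon$. In both cases,
\begin{equation}\label{hbound}
|\wh h(q)|\le M+M\,\frac{|\wh\Pi(q+\rho)|}{1+|q+\rho|},\qquad \Re q\ge-B.
\end{equation}

\paragraph{Step 3: Shifting the line of integration.}
Let $\mathcal E=\{B-\Re\beta_j:1\le j\le m\}$. This is the finite set of values $\rho>0$ for which $\wh h$ has a pole on the line $\Re q=-B$. Until Step~6, we let $\rho$ range over a fixed closed set $I\subset[0,\infty)$ disjoint from $\mathcal E$. We may take $I=\{0\}$ in all cases, and $I=[0,\infty)$ if $B\le r_\nu$.

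For $R$ large enough, (H2), \eqref{lower} and \eqref{hbound} give
\begin{equation}\label{far}
|\wh G(q)|\le M\Bigl(\frac{|\wh g(q)|}{|q|}+\frac1{|q|^2}\Bigr),
\qquad -B\le\Re q\le1,\quad|\Im q|\ge R.
\end{equation}
We claim that $|\wh G|\le M$ on the segment $S=\{-B+it:|t|\le R\}$. The function $(1+|\wh\Pi(q)|)/|\theta-\varphi(q)|$ is continuous on the compact set $[0,\kappa]\times S$, with value $1$ at any pole of $\wh\Pi$. So it is bounded there. By \eqref{gbound}, \eqref{Ghat} and \eqref{hbound}, it remains to check that
\begin{equation}\label{ratio}
|\wh\Pi(q+\rho)|\le M\bigl(1+|\wh\Pi(q)|\bigr),\qquad q\in S,\ \rho\in I.
\end{equation}
For $\rho\ge B$ the left side is at most $\lambda$. By compactness, it therefore suffices to check \eqref{ratio} near each point $(q_0,\rho_0)\in S\times I$. This is immediate unless $q_0+\rho_0$ is a pole of $\wh\Pi$, which forces $\rho_0=0$. In that case $|\wh\Pi(w)|$ is comparable to $|w-q_0|^{-k}$ near $q_0$, for some $k\ge1$. Since $q-q_0$ is purely imaginary, $|q+\rho-q_0|\ge|q-q_0|$. This proves \eqref{ratio} and the claim.

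By \eqref{gbound}, \eqref{far} and the Cauchy--Schwarz inequality, $\wh G$ is integrable on the line $\Re q=1$ (where it is continuous, being a Fourier transform), and
\begin{equation}\label{L1}
\int_{\mathbb R}|\wh G(-B+it)|\,dt\le M.
\end{equation}
As $G$ is continuous, Fourier inversion gives $G(x)=\frac1{2\pi i}\int_{\Re q=1}e^{qx}\wh G(q)\,dq$ for every $x$. Move the line to $\Re q=-B$. The horizontal sides contribute nothing in the limit, since $\wh G(q)=O(1/|q|)$ by \eqref{far}. Using \eqref{L1} for the new integral and Lemma~\ref{key} for $g$, we obtain
\begin{equation}\label{res}
\Bigl|F(x)-\sum_{-B<\Re z<1}\operatorname{Res}\bigl(e^{qx}\wh G(q);z\bigr)\Bigr|\le Me^{-Bx},\qquad x>0.
\end{equation}

\paragraph{Step 4: The residues.}
The martingale $e^{\gamma_0X_t-\theta t}$ is at most $e^{\gamma_0x}$ before $T_x$, and tends to $0$ a.s.\ on $\{T_x=\infty\}$. This is clear if $\theta>0$. If $\theta=0$ and $\E X_1<0$, then $\gamma_0>0$ and $X_t\to-\infty$. If $\E X_1\ge0$, then $\limsup X_t=+\infty$ and the event is negligible (see \cite[\S36]{Sa}). Stopping at $T_x\wedge t$ and letting $t\to\infty$, we get Wald's identity
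\begin{equation}\label{wald}
\E\bigl[e^{\gamma_0X_{T_x}-\theta T_x};T_x<\infty\bigr]=1.
\end{equation}
In particular, $0<F(x)\le e^{-\gamma_0x}$ for $x>0$. Hence $\wh G=\wh F-\wh g$ is holomorphic on $\{-\gamma_0<\Re q<A\}$. Since $|\wh F(q)|\le1/(\Re q+\gamma_0)$ there, the pole at $-\gamma_0$ is at most simple. Call its residue $C_0$.

The other poles are read from \eqref{Ghat}. By \eqref{split}, the quotient $\wh\Pi/(\theta-\varphi)$ is holomorphic at every pole of $\wh\Pi$. When $\rho=0$, so is $\wh h/(\theta-\varphi)$. Together with Proposition~\ref{zeros}, this leaves only two kinds of poles in \eqref{res} besides $-\gamma_0$:
\begin{itemize}
\item if $\rho>0$, the points $-\beta_j-\rho$ with $\Re\beta_j+\rho<B$;
\item the zeros $-\gamma_i$ that are not among those points, with order at most $n_i$.
\end{itemize}
At a pole $z$ of order $k$, the residue of $e^{qx}\wh G(q)$ is $e^{zx}$ times a polynomial in $x$ of degree $k-1$. This defines the $D_j$ and the $C_i$; those not accounted for are set to zero. Conjugate poles give conjugate residues, because $G$ is real. Thus \eqref{res} is the expansion \eqref{exp}.

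\paragraph{Step 5: The constant $C_0$ is positive.}
The strong Markov property at $T_1$ gives
\[
F(x)\ge\E\bigl[e^{-\theta T_1}F(x-X_{T_1});T_1<\infty\bigr],\qquad x>1.
\]
Multiply by $e^{\gamma_0x}$ and integrate over $x>1$. Since $X_{T_1}\ge1$, identity \eqref{wald} yields
\[
\int_1^\infty e^{\gamma_0x}F(x)\,dx\ \ge\ \int_0^\infty e^{\gamma_0x}F(x)\,dx.
\]
As $F>0$ on $(0,1)$, both integrals must be infinite. But \eqref{exp} shows that $e^{\gamma_0x}F(x)$ converges exponentially fast to $C_0$. Hence $C_0>0$.

The theorem is now proved when $\rho=0$ or $B\le r_\nu$. The last step is needed only for the corrected part of the statement.

\paragraph{Step 6: Values of $\rho$ close to $\mathcal E$.}
Choose $\delta>0$ so small that the points of $\mathcal E\cup\{0\}$ are more than $3\delta$ apart, that $B'=B+2\delta<B_\nu$, and that no $\varphi-\theta$ with $\theta\in[0,\kappa]$ vanishes in $\{-B'\le\Re q\le-B\}$. The last condition can be met by \eqref{lower} and compactness.

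The preceding steps cover $I=\{\rho\ge0:\operatorname{dist}(\rho,\mathcal E)\ge\delta\}$. For $I'=\{\rho:\operatorname{dist}(\rho,\mathcal E)\le\delta\}$, apply them with $B'$ in place of $B$. This is allowed, because the exceptional set of $B'$ lies in $(\mathcal E+2\delta)\cup(0,2\delta]$, which does not meet $I'$. No new zero appears. A new pole $-\beta$ has $\Re\beta\ge B$, so $\Re\beta+\rho>B'$ for $\rho\in I'$, and it contributes no term. Thus \eqref{exp} holds uniformly on $I\cup I'=[0,\infty)$. \qed

\begin{rem}
If $B<r_\nu$, then $\wh\Pi$ and $\wh h$ are bounded on the strip. Step~3 then reduces to the estimate $\wh G(q)=O(|q|^{-2})$, and (H2) is not needed. In this case $e^{-\mu k-\rho l}$ may be replaced by any measurable function $w(k,l)$ with values in $[0,1]$. Indeed, take $h(y)=\un_{\{y>0\}}\int_{(y,\infty)}w(z-y,y)\,\Pi(dz)$, so that $|\wh h|\le\int ze^{Bz}\,\Pi(dz)$ on the strip. Steps 1--4 give the expansion uniformly in $w$, with $C_0\ge0$.
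\end{rem}

\section{The terms produced by the undershoot}\label{s3}

The next result shows that the expansion of \cite{RVV2} holds for all $\rho\ge0$ only when $B\le r_\nu$.

\begin{prop}
Under the hypotheses of Theorem~\ref{main}, suppose that $B>r_\nu$. Fix $\theta\in[0,\kappa]$ and $\mu\ge0$. For all but finitely many $\rho\in(0,B-r_\nu)$, the function $F$ has no expansion of the form \eqref{exp} in which the sum over $j$ is absent.
\end{prop}

\begin{proof}
By Landau's theorem, the Laplace transform of a positive measure on $[0,\infty)$ is singular at its abscissa of convergence \cite[Chapter II, \S5]{W}. So $-r_\nu$ is a pole of $\wh\Pi$. For all but finitely many $\rho\in(0,B-r_\nu)$, the point $z=-r_\nu-\rho$ is neither a zero nor a pole of $\varphi-\theta$. By \eqref{Ghat} and \eqref{hhat}, $\wh F=\wh g+\wh G$ then has a pole at $z$. An expansion without the sum over $j$ would make $\wh F$ holomorphic on $\{\Re q>-B\}$ away from the zeros of $\varphi-\theta$, a contradiction.
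\end{proof}

For a concrete example, let $X$ be a standard Brownian motion plus an independent compound Poisson process with $\nu(dy)=e^{-y}\un_{\{y>0\}}dy$. Then
\[
\varphi(q)=\frac{q(q-1)(q+2)}{2(q+1)},\qquad
\wh\nu_1(q)=\frac{e^{-1-q}}{1+q},\qquad r_\nu=1,\qquad B_\nu=\infty .
\]
The hypotheses hold with $B=4$ and $\kappa$ small. Take $\theta=\mu=0$ and $\rho=2$. At $q=-3$ the function $\wh h$ has residue $1$, while $\varphi(-3)=3$. Therefore
\[
\E e^{-2L_x}=C_0+C_1e^{-2x}-\tfrac13e^{-3x}+O(e^{-4x}),
\]
although $-3$ is not a zero of $\varphi$.

\end{document}
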